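# One graph for all the isometric-covering counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastide, Duron, Hodor, Liu and Nie showed that the edges of a graph of arbitrarily large treewidth can be covered by two, three or four very simple isometric subgraphs. Their proof uses three constructions. We obtain all three cases from one graph and one parity observation, and lower every treedepth bound to the optimal value 3. Independently of this proof, we show that the largest treewidth of a graph on at most $n$ vertices edge-covered by $k$ isometric trees is $\Theta(\sqrt n)$ for $k=3$ and $\Theta(n)$ for $k=4$.

## 1. Introduction

A connected subgraph $H$ of a connected graph $G$ is *isometric* if $d_H(x,y)=d_G(x,y)$ for all $x,y\in V(H)$. An *isometric cover* of $G$ is a family of isometric subgraphs that together contain every edge of $G$. We write tw, pw and td for treewidth, pathwidth and treedepth. Recall that $\mathrm{pw}\le \mathrm{td}-1$, and that $\mathrm{td}(H)\le3$ if deleting one vertex of $H$ leaves a disjoint union of stars. In particular, trees of radius at most 2 have treedepth at most 3.

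### Previous work

Dumas, Foucaud, Perez and Todinca [5] proved that graphs with an isometric cover by $k$ paths have pathwidth $O(3^k)$. Baste, De Meyer, Giocanti, Objois and Picavet [2] improved this to $O(k^4)$, and Chen et al. [4] to $O(k^2\log k)$. Baste et al. also proved that an isometric cover by two trees forces treewidth at most 2, and asked whether $k$ trees force bounded treewidth. The main theorem of Bastide et al. answers this and several related questions negatively.

**Theorem ([1, Theorem 1]).** *For every $t$, each of the following occurs as an isometric cover of some graph of treewidth at least $t$:*

1. *four trees of treedepth at most 3;*
2. *two trees of treedepth at most 3 and a graph with $\mathrm{pw}\le2$ and $\mathrm{td}\le4$;*
3. *a graph with $\mathrm{pw}\le2$ and $\mathrm{td}\le3$, and a graph with $\mathrm{pw}\le3$ and $\mathrm{td}\le4$.*

The proof in [1], the only one I know of, builds a different graph for each case by subdividing a wall and adding one apex vertex per covering graph. In case 1, isometry is checked by inspecting the paths of length at most four. Case 2 is specified by a figure, with a similar check left to the reader. Case 3 has its own short argument.

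### What is new

**Theorem 1.** *For every $t$ there is a single bipartite graph $G$ with $\mathrm{tw}(G)\ge t$ that has isometric covers by*

1. *four trees;*
2. *two trees and one further graph;*
3. *two graphs.*

*Every graph in these covers has radius at most 2 and treedepth at most 3, and hence pathwidth at most 2.*

This contains the theorem of [1] and improves cases 2 and 3. Treedepth 3 is optimal: connected graphs of treedepth at most 2 are stars, and a union of $k$ stars has treewidth at most $k$.

**Section 2 is the entire proof.** It keeps the idea from [1] of subdividing a wall and adding an apex. The simplification is to use one apex for all the covering graphs and to keep the graph bipartite. Parity then leaves only one kind of possible shortcut. It cannot arise in cases 2 and 3, and one line excludes it in case 1. The only outside result needed is that the $t\times t$ grid has treewidth $t$ for $t\ge2$.

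The remaining sections are supplements. Sections 3 and 4 recover the other edge-covering constructions of [1], mostly with better constants. Section 5 proves an upper bound for three trees.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $H$ be an induced subgraph of a bipartite graph $G$, and let $r\in V(H)$ satisfy $d_H(r,x)\le2$ for all $x\in V(H)$. Call $x$ deep if $d_H(r,x)=2$. If every common neighbour in $G$ of two distinct deep vertices belongs to $H$, then $H$ is isometric.*

*Proof.* Suppose that $d_G(x,y)<d_H(x,y)$. These distances are positive, at most 4, and of the same parity. So they are 1 and 3, or 2 and 4. The first is impossible because $H$ is induced. In the second, $x$ and $y$ are deep and have a common neighbour outside $H$, contrary to the hypothesis. ∎

**The graph.** Assume $t\ge2$. Let $X=(V,E)$ be the wall with $V=[t]\times[2t+1]$, all horizontal edges $(a,b)(a,b+1)$, and the vertical edges $(a,b)(a+1,b)$ for which $a\equiv b \pmod 2$.

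Replace each edge $e=uv$ of $X$ by a path
$$u,\quad \overrightarrow{uv},\quad e,\quad \overrightarrow{vu},\quad v .$$
Call the new vertices $\overrightarrow{uv}$ and $\overrightarrow{vu}$ *arcs*. Join one further vertex $r$ to all the arcs. This is $G$. It has $X$, and hence the $t\times t$ grid, as a minor, so $\mathrm{tw}(G)\ge t$.

The graph $G$ is bipartite, with the arcs on one side and $\{r\}\cup V\cup E$ on the other. The neighbours of $\overrightarrow{uv}$ are exactly $r$, $u$ and $uv$.

Each covering graph $H$ below is induced by $r$, some arcs, and some neighbours of those arcs. Its deep vertices lie in $V\cup E$. By Lemma 2, it is isometric provided that

$$\text{whenever } H \text{ contains } u\in V \text{ and } uv\in E, \text{ it contains } \overrightarrow{uv}. \tag{$*$}$$

**Two graphs.** Let $A$ be induced by $r$, all arcs, and $V$. Let $B$ be induced by $r$, all arcs, and $E$. They cover $G$, and $(*)$ is vacuous for both. The graphs $A-r$ and $B-r$ are disjoint unions of stars, centred in $V$ and $E$ respectively. So $A$ and $B$ have treedepth at most 3.

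**Two trees and one graph.** Orient $X$ arbitrarily. Keep $A$, and split $B$ into the subgraph induced by $r$, $E$ and the forward arcs, and the subgraph induced by $r$, $E$ and the backward arcs. Each is a star centred at $r$ with every edge subdivided once. Again $(*)$ is vacuous.

**Four trees.** Colour $V$ by $c(a,b)=2a+b \bmod 4$. A vertex of colour $j$ has horizontal neighbours of colours $j-1$ and $j+1$, where they exist, and at most one vertical neighbour, of colour $j+2$. So a vertex and its neighbours all have different colours.

For $i\in\mathbb Z_4$, let $T_i$ be induced by the arcs $\overrightarrow{uv}$ with $c(v)=i$ and all their neighbours. These four graphs cover $G$. An element of $V$ lies in $T_i$ exactly when it has a neighbour of colour $i$ in $X$. An element of $E$ lies in $T_i$ exactly when it has an end of colour $i$. That neighbour or end is unique, so every deep vertex of $T_i$ is a leaf. Hence $T_i$ is a tree of radius at most 2.

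Finally, if $T_i$ contains $u$ and $uv$, then $c(u)\ne i$, so $c(v)=i$, so $T_i$ contains $\overrightarrow{uv}$. This is $(*)$. ∎

## 3. The refinements in [1]

The graph $G$ contains a subdivision of $X$ as an induced subgraph, namely $G-r$. The covers by two and three graphs work for every connected graph $X$ with an edge. The components of $B-r$ are three-vertex paths, and those of $A-r$ are stars with at most $\Delta(X)$ leaves. This gives the detailed statements of [1, Section 3.1], apart from one variant treated at the end of this section.

For a graph $Y$, let $Y^*$ be obtained by subdividing every edge once and joining a new vertex $r$ to all the subdivision vertices.

**Corollary 3.** *Colour the edges of a connected graph $Y$ so that the only colour occurring at both ends of an edge is its own. For each colour $i$ used, let $Y_i$ be formed by the edges of colour $i$. Then the graphs $Y_i^*$ form an isometric cover of $Y^*$. If $Y_i$ is a matching, then $Y_i^*$ is a tree of radius at most 2.*

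*Proof.* The subgraph $Y_i^*$ is induced, and its deep vertices are the vertices of $Y_i$. A common neighbour of two of them subdivides an edge with colour $i$ at both ends. That edge has colour $i$, so Lemma 2 applies. If $Y_i$ is a matching, all deep vertices are leaves. ∎

The next statement is [1, Theorem 3], with $\Delta+1$ trees in place of $\Delta+2$. The construction is theirs, with the apex vertices merged and König's theorem replacing a greedy colouring.

**Corollary 4.** *Let $X$ be a connected graph with at least one edge and maximum degree at most $\Delta$. Subdivide each edge five times. One can add a single vertex to obtain a graph with an isometric cover by at most $\Delta+1$ trees of radius at most 2.*

*Proof.* König's theorem says that a bipartite graph of maximum degree at most $\Delta$ is properly $\Delta$-edge-colourable. For $\Delta\ge2$, apply it to the vertex–edge incidence graph of $X$, with colours $1,\dots,\Delta$. Form $Y$ by replacing each edge $uv$ with a three-edge path coloured $\alpha,0,\beta$, where $\alpha\ne\beta$ are the colours of its incidences with $u$ and $v$. Every colour class is a matching, and no vertex of $X$ meets colour 0. So Corollary 3 applies, and $Y^*$ is the required graph.

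If $\Delta=1$, the subdivision is a path, and we add a pendant vertex at one end and cover... the resulting graph instead as follows: join the new vertex to both ends of the path, obtaining an 8-cycle, and take its two halves. ∎

There are arbitrarily large connected cubic graphs of linear treewidth, namely expanders [6]. Thus **four isometric trees allow linear treewidth**.

The remaining variant in [1, Section 3.1] is case 2 with a third graph that, after deleting one vertex, consists of paths on at most five vertices. To obtain it, form $Y$ from the wall as follows:

- replace each horizontal edge by a path coloured $3,2,1$ from left to right;
- replace each vertical edge by a path coloured $3,2,1,3,3,1,2,3$.

No wall vertex meets colour 2, and entries two apart in either sequence differ. So Corollary 3 applies. Colours 1 and 2 are matchings, and colour 3 forms paths with at most two edges. Hence the components of $Y_3^*-r$ are paths on at most five vertices.

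## 4. Three trees

Theorem 2 of [1] gives graphs of maximum degree 5 and unbounded treewidth with an isometric cover by three trees. We keep its idea of joining three classes cyclically by long paths. A shift symmetry makes isometry easy to prove and allows maximum degree 3.

**Theorem 5.** *For every $b\ge2$ and even $h\ge2$, some graph with $O(hb^h)$ vertices, maximum degree $b+1$ and treewidth at least $b^{h/2}$ has an isometric cover by three trees.*

Taking $b=2$ gives subcubic examples. Taking $h=2$ gives $n$-vertex examples of treewidth $\Omega(\sqrt n)$.

*Proof.* For $0\le d\le h$, take a node at depth $d$ for each residue class modulo $3b^d$. For $d\ge1$, its parent is the class modulo $3b^{d-1}$ containing it. This gives three $b$-ary trees $C_0,C_1,C_2$, indexed by residues modulo 3. Their leaves together form $\mathbb Z_{3b^h}$, and adding 1 is an automorphism of this forest.

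Join each leaf $x$ to $x+1$ by a new path of length $2h$. Its midpoint divides it into two *legs*. Let $T_i$ be $C_i$ together with the legs at its leaves. These three trees cover the graph and have diameter at most $4h$.

To prove that $T_i$ is isometric, it suffices to consider a path $P$ with distinct ends in $T_i$ and no edge or inner vertex in $T_i$, and to show that $P$ is not a shortcut. Both ends of $P$ are midpoints. If $P$ passes through another midpoint, it contains four legs and has length at least $4h$.

Otherwise $P$ consists of a leg, a path between leaves $x,y$ of some $C_j$ with $j\ne i$, and another leg. Choose $\varepsilon\in\{1,-1\}$ with $j+\varepsilon\equiv i\pmod3$. The ends of $P$ are joined by legs to the leaves $x+\varepsilon$ and $y+\varepsilon$ of $C_i$. Since $d_{C_i}(x+\varepsilon,y+\varepsilon)=d_{C_j}(x,y)$, the path $P$ is not a shortcut.

Finally, put $t=b^{h/2}$. The new paths form a cycle. Cut it into $t$ disjoint paths, each containing $3t$ consecutive leaves. Each of these paths is adjacent to each of the $3t$ subtrees rooted at depth $h/2$, taken without their leaves. This gives a $K_{t,3t}$ minor, so the treewidth is at least $t$. ∎

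## 5. Three trees do not give linear treewidth

The abstract of [1] says that three isometric trees allow linear treewidth, while its body proves this for five trees. For covers of the vertices, two trees suffice, by an example of Briański reported in [2]. For covers of the edges, the correct number is four, by Corollary 4 and the following bound.

**Theorem 6.** *If a connected $n$-vertex graph $G$ has an isometric cover by three trees, then $\mathrm{tw}(G)\le10\lceil\sqrt{3n}\rceil$.*

We use three elementary facts.

- Deleting a vertex or an edge lowers treewidth by at most one.
- If a graph has a vertex partition into parts of size at most $m$ whose quotient has treewidth at most $w$, then its treewidth is less than $m(w+1)$.
- A distance-preserving bijection between sets of vertices in two trees extends to an isomorphism between the subtrees they span. Indeed, add the vertices one at a time. The distances determine where each new path attaches and how long it is.

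*Proof.* Assume $n\ge2$. Let $F$ be the disjoint union of copies $T_0,T_1,T_2$ of the three trees, with indices modulo 3. Put $N=|V(F)|\le3n$ and $s=\lceil\sqrt N\rceil$.

The vertices of $G$ common to trees $i$ and $i+1$ have the same distances in both. The correspondence between their copies therefore extends to an isomorphism from a possibly empty subtree $D_i\subseteq T_i$ onto a subtree of $T_{i+1}$. Together, these isomorphisms form a partial injection $\varphi$ on $V(F)$.

Let $F^+$ be $F$ with all edges $v\varphi(v)$ added. The copies of any vertex of $G$ are pairwise adjacent in $F^+$. Hence $F^+$ is connected and has $G$ as a minor. It suffices to prove $\mathrm{tw}(F^+)\le10s$.

The orbits of $\varphi$ partition $V(F)$ into directed paths, possibly trivial, and directed cycles. Call them *threads*.

**Case 1: every thread is a path.** The map $\varphi$ also acts on the edges of the $D_i$, and no edge orbit is cyclic. Let $Q$ be the connected multigraph whose vertices are the threads and whose edges are the orbits of edges of $F$. Counting orbits by their last elements gives
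$$|E(Q)|=\sum_i|E(T_i)\setminus E(D_i)|\le\sum_i|V(T_i)\setminus V(D_i)|=|V(Q)|.$$
So $Q$ is a spanning tree plus at most one edge, and $\mathrm{tw}(Q)\le2$. If all threads have at most three vertices, then $\mathrm{tw}(F^+)<9$. Assume therefore that $\varphi^3(z)$ is defined for some $z$.

Choose $f:V(F)\to\mathbb Z$ with $f(\varphi(v))=f(v)+1$ wherever $\varphi$ is defined. The difference of $f$ across an edge of $F$ is constant along its orbit. By adding a constant on each thread, make this difference zero for all edges of the spanning tree of $Q$. Let $\sigma$ be its absolute value on the remaining edge, or 0 if there is none.

Values of $f$ on any one tree $T_i$ differ by multiples of $\sigma$. Since $z$ and $\varphi^3(z)$ lie in the same tree, $\sigma\in\{1,3\}$. Thus $\lfloor f/3\rfloor$ changes by at most one across each edge of $F^+$.

Delete the vertices in the least populated residue class of $\lfloor f/3\rfloor$ modulo $s$. There are at most $N/s$ of them. Each remaining component meets each thread in at most $3s$ vertices. Therefore $\mathrm{tw}(F^+)\le N/s+9s\le10s$.

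**Case 2: some thread is a cycle.** Let $S_i\subseteq D_i$ be the nonempty subtree spanned by the vertices of $T_i$ on cyclic threads. Then $\varphi$ maps $S_i$ isomorphically onto $S_{i+1}$, and so maps centre to centre. If the centres are edges, delete those three edges. Root the resulting forest at the central vertices.

Each $D_i$ is a subtree containing the roots in $T_i$. So $\varphi$ preserves depth, its domain is closed under taking parents, and it commutes with the parent map. In particular, the parents of the vertices of a thread all lie in one thread. The threads thus form a rooted forest.

Call a thread *critical* if it has more than $s$ vertices but none of its proper ancestors does. In each critical thread, number the vertices $0,\dots,\ell-1$ in order, choose $a\in\mathbb Z_\ell$ uniformly at random, and mark
$$a,\ a+s,\ \dots,\ a+(\lceil \ell/s\rceil-1)s \pmod \ell .$$
Any $s$ consecutive vertices of the thread include a marked one. Each vertex is marked with probability at most $2/s$.

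Delete all marked vertices and their descendants. Every vertex has at most one ancestor in a critical thread, counting itself. So some choice of marks deletes at most $2N/s$ vertices.

The threads now fall into connected pieces, each with at most $s$ vertices. Indeed, a thread with more than $s$ vertices is critical or descends from a critical thread. Any $s$ consecutive vertices in it have $s$ consecutive ancestors in that critical thread, and one of these is marked.

Parents of surviving vertices survive, so the parents of the vertices of a piece lie in one piece. The quotient by the pieces is therefore a forest. Hence $\mathrm{tw}(F^+)\le3+2N/s+2s\le10s$. ∎

Consequently, the maximum treewidth of a graph on at most $n$ vertices with an isometric cover by $k$ trees is at most 2 for $k=2$ by [2], is $\Theta(\sqrt n)$ for $k=3$, and is $\Theta(n)$ for $k\ge4$.

## Further credits

The colouring $c$ in Section 2 is a distance-two 4-colouring of the hexagonal lattice; such colourings are well known, see [7]. Colouring each arc by its head is the usual way to turn one into an incidence colouring in the sense of Brualdi and Massey [3]. In Section 5, gluing along isomorphic subtrees is related to the mirror decompositions of [2], deleting every $s$-th layer is the familiar Lipton–Tarjan and Baker technique, and the two cases follow Tits's classification of tree automorphisms.

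## References

1. P. Bastide, J. Duron, J. Hodor, W. Liu, X. Nie, *Covering graphs by isometric trees*, arXiv:2511.03524.
2. J. Baste, L. De Meyer, U. Giocanti, E. Objois, T. Picavet, *A polynomial bound on the pathwidth of graphs edge-coverable by $k$ shortest paths*, STACS 2026, LIPIcs 364, 10:1–10:17; arXiv:2510.02901.
3. R. A. Brualdi, J. J. Q. Massey, *Incidence and strong edge colorings of graphs*, Discrete Math. 122 (1993), 51–58.
4. L.-H. Chen, F. Foucaud, L.-J. Hung, R. Klasing, L. Lorieau, P. Rossmanith, *Polynomial pathwidth for graphs vertex-coverable by few shortest paths and algorithms for quasi-shortest path covers*, arXiv:2610.30458.
5. M. Dumas, F. Foucaud, A. Perez, I. Todinca, *On graphs coverable by $k$ shortest paths*, SIAM J. Discrete Math. 38 (2024); arXiv:2206.15088.
6. M. Grohe, D. Marx, *On tree width, bramble size, and expansion*, J. Combin. Theory Ser. B 99 (2009), 218–228.
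7. P. Jacko, S. Jendrol', *Distance coloring of the hexagonal lattice*, Discuss. Math. Graph Theory 25 (2005).
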